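# The Andersen–Masbaum–Ueno conjecture at prime levels holds generically and virtually

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Andersen–Masbaum–Ueno conjecture predicts that a mapping class with a pseudo-Anosov part has infinite order in the SO(3) quantum representations of all large levels. At prime levels we prove it for random mapping classes of closed surfaces, and for every mapping class of a bordered surface whose homological spectral radius exceeds 1. We also prove it for every class with a pseudo-Anosov part, after passing to a power and a finite cover. The main new tool is a Galois obstruction to having finite order.

## 1. Introduction

Let $\Sigma_{g,n}$ be a compact oriented surface of genus $g$ with $n$ boundary components and negative Euler characteristic. For a prime $p\ge5$, let $\rho_p$ be the projective SO(3) quantum representation of $\mathrm{Mod}(\Sigma_{g,n})$ [BHMV]. When $n>0$, "$\rho_p(f)$ has infinite order" means that this holds for some colouring of the boundary.

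Say that $f$ has the **AMU property** if $\rho_p(f)$ has infinite order for all large primes $p$. The conjecture of Andersen, Masbaum and Ueno [AMU], in the prime-level form stated in [DK2], says that every $f$ with a pseudo-Anosov part has this property.

**Previous results.** The conjecture is known for:

- $\Sigma_{0,4}$ [AMU] and $\Sigma_{1,1}$ [S1];
- certain classes in genus zero [EJ, S2];
- certain point-pushing maps [MS];
- monodromies of fibered links whose Turaev–Viro invariants grow exponentially [DK1].

These results also cover composite levels. The first pseudo-Anosov examples on closed surfaces are due to Detcherry [De]. He proved the AMU property for nontrivial elements of $[J_2,J_2]$, where $J_2$ is the Johnson kernel. Detcherry and Kalfagianni [DK2] deduced Ivanov's finite-index Frattini conjecture from this. The subgroup $[J_2,J_2]$ has infinite index, so the conjecture remained open for a typical mapping class.

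**New results.** Let $A_f\in \mathrm{Sp}(2g,\mathbb Z)$ be the action of $f$ on the homology of the closed surface obtained by capping the boundary. Call $f$ **expanding** if $A_f$ has spectral radius greater than 1. By Kronecker's theorem, this means that some eigenvalue is not a root of unity.

**Theorem A (bordered surfaces).** *Let $g,n\ge1$. Every expanding $f\in\mathrm{Mod}(\Sigma_{g,n})$ has the AMU property. More precisely, if $p>2g+1$ and $\rho_p(f)$ has finite order, then the characteristic polynomial of $A_f$ is congruent modulo $p$ to a product of cyclotomic polynomials. In particular, if $|\mathrm{tr}A_f^k|>2g$, then $\rho_p(f)$ has infinite order for all $p>|\mathrm{tr}A_f^k|+2g$.*

For example, this applies to the monodromy of every fibered knot whose Alexander polynomial is not a product of cyclotomic polynomials.

**Theorem B (closed surfaces).** *Let $g\ge2$ and let $f\in\mathrm{Mod}(\Sigma_g)$ be expanding. Choose $e\ge1$ so that the eigenvalues of $A=A_f^e$ generate a torsion-free multiplicative group.*

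1. *If $A$ has a repeated eigenvalue, then $f$ has the AMU property.*
2. *In all cases, $\rho_p(f)$ has infinite order for every large prime $p$ such that $A^{p-1}\not\equiv I$ and $A^{p+1}\not\equiv I \pmod p$.*

By Chebotarev's theorem, the primes excluded in (2) have density at most $2/[K:\mathbb Q]$, where $K$ is the splitting field of $A$. For generic $f$ we treat these primes as well.

**Theorem C (generic classes).** *Let $g\ge2$. For every $\epsilon>0$ there is a finite quotient $Q$ of $\mathrm{Mod}(\Sigma_g)$ in which the classes without the AMU property have at most $\epsilon|Q|$ images. For any random walk whose support generates $\mathrm{Mod}(\Sigma_g)$ as a semigroup, the position at time $j$ has the AMU property with probability tending to 1 as $j\to\infty$.*

**Theorem D (virtual form).** *If $f\in\mathrm{Mod}(\Sigma_{g,n})$ has a pseudo-Anosov part, then some power of $f$ has a lift to a finite cover with the AMU property.*

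We also obtain an extension suggested in [De]. Let $J_3$ be the third term of the Johnson filtration of $\mathrm{Mod}(\Sigma_{g,1})$.

**Theorem E.** *For $g\geq 2$, every nontrivial element of the image of $J_3$ in $\mathrm{Mod}(\Sigma_g)$ has the AMU property.*

We do not prove the full conjecture. Our methods do not reach composite levels or arbitrary pseudo-Anosov Torelli elements. For non-generic $f$ with simple eigenvalues, the primes excluded in Theorem B(2) also remain open.

**The idea.** If a matrix over $\mathbb Z[\zeta_p]$ has finite order, its prime-to-$p$ part has rational trace. For $\rho_p(f)$, that trace depends only on $A_f$ modulo $p$, by work of Gilmer and Masbaum. We put it in closed form and show that it is irrational. The formulas are modular relatives of the Melvin–Morton–Rozansky theorem and of Ohtsuki's expansions [Oh], neither of which we use.

## 2. The Gilmer–Masbaum modules

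Put $d=(p-1)/2$, $\zeta=\zeta_p$, $h=\zeta-1$ and $\Gamma=\mathrm{Mod}(\Sigma_{g,1})$. For $0\le c<d$, let $\rho_{p,c}$ be the representation with boundary colour $2c$. The representation $\rho_{p,0}$ is the pullback of that of the closed surface. Write

$$S_n(x)=x^n+x^{n-2}+\dots+x^{-n},\qquad W_a(t)=t^a+t^{a-1}+\dots+t^{-a}.$$

We use the following published facts.

**(F1)** [BHMV, GM1, GM2] The space of $\rho_{p,c}$ has a free $\mathbb Z[\zeta]$-lattice $\mathcal S$. Each $f\in\Gamma$ acts on it by an operator $U_f$, well defined and multiplicative up to powers of $\zeta$. A simple closed curve $\gamma$ splits the space according to its colour $2a$, and the twist $T_\gamma$ acts on that summand by $\zeta^{2a(a+1)}$. In particular, $T_\gamma^p$ acts trivially and $\det U_f$ is a root of unity.

**(F2)** [GM2, GM3] The module $\mathcal S/h\mathcal S$ has a submodule $F^1(g,c)$, possibly zero, with quotient $F^0(g,c)$. On both, $f$ acts through $A_f$ modulo $p$. Over $\overline{\mathbb F}_p$, the nonzero ones are restrictions of simple modules $L^\varepsilon(g,c)$ of the algebraic group $\mathrm{Sp}_{2g}$. Their highest weights are $(d-1,\dots,d-1)$ minus

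$$(0,\dots,0,c)\ \ (\varepsilon=0),\qquad (0,\dots,0,1,c)\ \ (\varepsilon=1,\ c>0),\qquad (0,\dots,0,1,1,1)\ \ (\varepsilon=1,\ c=0).$$

We have $L^1=0$ when $g$ is too small for this to make sense.

**(F3)** [GM3] On the diagonal torus $\mathbb T$ of $\mathrm{Sp}_{2g}$, the formal character of $L^0(g,c)\oplus L^1(g,c)$ is

$$\chi_c(x_1,\dots,x_g)=\sum_{0\le a_1,\dots,a_g<d}N^c_{a_1\dots a_g}\prod_i S_{d-1-a_i}(x_i).$$

Here $N^c_{a_1\dots a_g}$ is the multiplicity of the colour $2c$ in the fusion product of the colours $2a_i$. In the language of [GM3], the lollipop colouring with stick colours $2a_i$ and loop colours $a_i+b_i$ has weight $(d-1-a_i-2b_i)_i$.

Put $u_i=x_i+x_i^{-1}$ and

$$\theta(t)=\frac{t+1}{t-1},\qquad \eta=\frac{(t-1)^2t^{g-2}\,dt}{\prod_i(t-x_i)(t-x_i^{-1})}.$$

**Lemma 2.1.** *If $t^p=1$ and $t\ne1$, then*

$$\sum_{c=0}^{d-1}\chi_c(x)W_c(t)=\prod_i\frac{W_d(x_i)}{u_i-t-t^{-1}}.\tag{1}$$

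*Consequently*

$$\chi_0(x)=\frac{\prod_iW_d(x_i)}{2p}\sum_{t^p=1,\ t\ne1}\frac{2-t-t^{-1}}{\prod_i(u_i-t-t^{-1})}.\tag{2}$$

*If $g\ge2$ and no $x_i^p$ equals $1$, then*

$$\chi_0(x)=\frac{(-1)^g}{2}\prod_iW_d(x_i)\sum_{\alpha}\operatorname{Res}_{t=\alpha}\frac{\eta}{t^p-1},\tag{3}$$

*where $\alpha$ runs over the distinct numbers among the $x_i^{\pm1}$.*

*Proof.* At such a $t$ we have $W_d(t)=0$, and the $W_a(t)$ satisfy the fusion rules. So the left side of (1) equals $\prod_i\sum_aW_a(t)S_{d-1-a}(x_i)$. The generating series

$$\sum_aW_a(t)z^a=\frac{1+z}{1-(t+t^{-1})z+z^2},\qquad \sum_nS_n(x)z^n=\frac1{1-(x+x^{-1})z+z^2}$$

give

$$\sum_{a=0}^{d-1}W_a(t)S_{d-1-a}(x)=\frac{W_d(x)-W_d(t)}{x+x^{-1}-t-t^{-1}}.$$

This proves (1). Formula (2) follows from $\sum_{t^p=1}(2-t-t^{-1})W_c(t)=2p\,\delta_{c0}$. Finally, the summand of (2) times $dt/t$ is $(-1)^{g+1}\eta$. The residue theorem for $\eta/(t^p-1)$ now gives (3). ∎

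We record two more identities. First,

$$W_d(x)\equiv(x+x^{-1}-2)^d\pmod p.\tag{4}$$

Second, both $\theta$ and $\eta$ change sign under $t\mapsto t^{-1}$. Suppose $g\geq2$ and no $x_i$ is $\pm1$. Let $\alpha_1,\dots,\alpha_s$ represent the poles of $\eta$ up to inversion. The form $\theta\eta$ has no poles other than the $\alpha_i^{\pm1}$, so

$$\sum_{i=1}^s\operatorname{Res}_{\alpha_i}\theta\eta=0.\tag{5}$$

## 3. The Galois obstruction

Fix an embedding $\overline{\mathbb Q}\subset\overline{\mathbb Q}_p$. Congruences are modulo the maximal ideal. Let $\lambda_1^{\pm1},\dots,\lambda_g^{\pm1}$ be the eigenvalues of $A_f$, and put $\lambda=(\lambda_i)\in\mathbb T$. Let $\xi_i$ be the root of unity of order prime to $p$ with $\xi_i\equiv\lambda_i$. Let $N$ be the order of $\xi=(\xi_i)\in \mathbb T$.

**Lemma 3.1.** *If $\rho_{p,c}(f)$ has finite order, then $\chi_c(\xi)\in\mathbb Q$. Hence $\chi_c(\xi^m)=\chi_c(\xi)$ for all $m$ prime to $N$.*

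*Proof.* The operator $U=U_f$ has finite order, since its determinant is a root of unity. Write $U=U'U''$, where $U'$ has order prime to $p$ and $U''$ has $p$-power order. Both are powers of $U$, so $\mathrm{tr}\,U'\in\mathbb Q(\zeta)$.

The eigenvalues of $U'$ are roots of unity of order prime to $p$, congruent to those of $U$. By (F2), they are the numbers $\xi^\mu$, with $\mu$ running over the weights of $L^0\oplus L^1$. Therefore

$$\chi_c(\xi)=\mathrm{tr}\,U'\in\mathbb Q(\zeta)\cap\mathbb Q(\mu_N)=\mathbb Q.\qquad∎$$

**Proof of Theorem A.** Colouring all boundary components but one by 0 reduces to $n=1$. Suppose that every $\rho_{p,c}(f)$ has finite order. Put $D(u)=\prod_i(\xi_i+\xi_i^{-1}-u)$ and $w=\prod_iW_d(\xi_i)$. We have $w\neq0$, since no $\xi_i$ has order $p$.

Let $\tau\in\mathrm{Gal}(\mathbb Q(\zeta,\mu_N)/\mathbb Q(\zeta))$. By (1) and Lemma 3.1, $\tau$ fixes $w/D(t+t^{-1})$ for every nontrivial $p$-th root of unity $t$. So the polynomial $wD^\tau-\tau(w)D$, of degree at most $g$, has $d>g$ roots and vanishes. Comparing leading coefficients gives $\tau(w)=w$, and then $D^\tau=D$.

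Thus $\prod_i(t-\xi_i)(t-\xi_i^{-1})$ has integer coefficients. It is a product of cyclotomic polynomials, congruent to the characteristic polynomial of $A_f$. In particular, each $\mathrm{tr}A_f^k$ is congruent to an integer in $[-2g,2g]$, which gives the explicit bound. If $f$ is expanding, these traces are unbounded. ∎

For closed surfaces only $\chi_0$ is available, and we need another lemma. Suppose that the group $X$ generated by the $\lambda_i$ is torsion-free. The Zariski closure of the powers of $\lambda$ is then a torus $T\subset\mathbb T$ with character group $X$. The character $\nu\in X$ takes the value $\nu^m$ at $\lambda^m$.

**Lemma 3.2.** *Let $R=P/Q$ be a nonconstant rational function on $T$ over $\overline{\mathbb Q}$, with $P,Q$ regular and $Q(\lambda)\ne0$. For all large $p$ and every integer $N\ge1$, there is an $m$ prime to $N$ with*

$$Q(\lambda)Q(\lambda^m)\not\equiv0\qquad\text{and}\qquad R(\lambda^m)^2\not\equiv R(\lambda)^2.$$

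*Proof.* The function $B=Q\cdot(P^2-R(\lambda)^2Q^2)$ is nonzero. Write $B(\lambda^m)=\sum_{j=1}^kb_j\nu_j^m$, with $b_j\ne0$ and distinct $\nu_j\in X$. Put $q=k!$. For large $p$, the numbers $Q(\lambda)$, $b_j$, $\nu_j$ and $\nu_i^q-\nu_j^q$ (for $i\neq j$) are all $p$-adic units.

By the Chinese remainder theorem, there is an $m_0$ such that $m_0,m_0+q,\dots,m_0+(k-1)q$ are all prime to $N$. Indeed, a prime at most $k$ forbids one residue for $m_0$, and a larger prime forbids $k$ residues. By Vandermonde's determinant, $B(\lambda^m)\not\equiv0$ for one of these $k$ values of $m$. ∎

## 4. Closed surfaces

We prove Theorem B. Replace $f$ by $f^e$, so that $X$ is torsion-free and nontrivial.

### 4.1. The case where 1 is an eigenvalue

Suppose that $\lambda_1,\dots,\lambda_r\ne1$, and that the remaining $k=g-r$ coordinates equal 1, where $k,r\geq1$. Put $v_i=1/(2-u_i)$ and $y=2-t-t^{-1}$, and expand

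$$\prod_{i\le r}\frac1{u_i-t-t^{-1}}=(-1)^r\prod_{i\le r}\frac{v_i}{1-v_iy}=(-1)^r\sum_{j\ge0}B_j(v)y^j.$$

The polynomial $B_j$ is homogeneous of degree $r+j$, with positive coefficients.

For $l\ge0$, the sum of $y^{-l}$ over the nontrivial $p$-th roots of unity equals $P_l(p)$, for a rational polynomial $P_l$ independent of $p$. Indeed, $P_0(p)=p-1$, and for $l\ge1$ the residue theorem gives

$$P_l(p)=-\operatorname{Res}_{w=0}\frac{p\,dw}{(e^{pw}-1)(2-2\cosh w)^l}.$$

Define the rational function

$$R=\sum_{l=0}^{k-1}P_l(0)\,B_{k-1-l}(v).$$

Suppose that $p$ is large and $\lambda_i^m\not\equiv1$ for $i\le r$. At $x=\xi^m$, the series above converges $p$-adically, and positive powers of $y$ are congruent to 0. We have $W_d(1)=p$. By (4), the product $\prod_{i\le r}W_d(\xi_i^m)$ reduces to the $d$-th power of an element of $\mathbb F_p^\times$, hence to $\pm1$. So (2) gives

$$2p^{1-k}\chi_0(\xi^m)\equiv\pm R(\lambda^m).$$

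To see that $R$ is nonconstant on $T$, restrict it to a one-parameter subgroup $x_i=e^{\ell_iw}$, with nonzero integers $\ell_1,\dots,\ell_r$. Then $v_i\sim-1/(\ell_iw)^2$. Since $P_0(0)=-1$, the function $R$ has a pole of order $2(g-1)$ at $w=0$.

Lemmas 3.1 and 3.2 now show that $\rho_p(f)$ has infinite order for all large $p$.

### 4.2. The case where 1 is not an eigenvalue

Let $\mathcal E\subset X$ be the set of eigenvalues. Let $\alpha_1,\dots,\alpha_s$ represent it up to inversion, with multiplicities $n_1,\dots,n_s$. Each $\sigma\in\mathrm{Gal}(K/\mathbb Q)$ acts on $X$ and permutes $\mathcal E$. Regarding elements of $X$ as functions on $T$, define

$$R_\sigma=\sum_{i=1}^s\theta(\sigma\alpha_i)\operatorname{Res}_{t=\alpha_i}\eta.$$

This does not depend on the representatives. As its denominator $Q$ we take a power of the product of the functions $\alpha-\beta$, over distinct $\alpha,\beta\in\mathcal E$.

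Let $p$ be large, with Frobenius element $\sigma$, and suppose that $Q(\lambda^m)\not\equiv0$. Modulo $p$ we have $t^p-1=\alpha^p-1+(t-\alpha)^p$, while the poles of $\eta$ have order less than $p$. Hence (3) and (4) give

$$2\chi_0(\xi^m)\equiv\pm R_\sigma(\lambda^m).\tag{6}$$

**Proposition 4.1.** *If $R_\sigma$ is constant on $T$, then every $n_i$ equals 1, and $\sigma$ acts on $X$ as the identity or as inversion.*

*Proof.* Choose a homomorphism $\ell:X\to\mathbb Z$ that is injective on $\mathcal E$. Restrict to the one-parameter subgroup on which $\nu=z^{\ell(\nu)}$. Choose and order the representatives so that $\ell_i=\ell(\alpha_i)$ satisfies $0<\ell_1<\dots<\ell_s$. By assumption, $R_\sigma$ has no poles as a function of $z$.

We use the following elementary fact. Suppose that exactly two poles of a form, of orders $n$ and $n'$, cross transversally at $z=z_0$, and that the remaining factor of the form is regular and nonzero there. Then each of the two residues has a pole of order exactly $n+n'-1$ at $z_0$, and their sum is regular.

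*Step 1.* Let $z_0$ be a primitive $2\ell_s$-th root of unity. The only collision is $\alpha_s=\alpha_s^{-1}=-1$, and all $\theta(\sigma\alpha_i)$ are regular. The residue at $\alpha_s$ has a pole of order $2n_s-1$. Its coefficient $\theta(\sigma\alpha_s)$ has at most a simple zero, and vanishes only if $\sigma\alpha_s=\alpha_s^{\pm1}$. Therefore $n_s=1$, and $\sigma\alpha_s=\alpha_s^\epsilon$ for a sign $\epsilon$.

*Step 2.* Suppose $s\ge2$, and let $z_0$ be a primitive $(\ell_s+\ell_{s-1})$-th root of unity. The only collisions are $\alpha_s=\alpha_{s-1}^{-1}$ and its inverse. Up to a regular function, $R_\sigma$ equals

$$\big(\theta(\sigma\alpha_s)+\theta(\sigma\alpha_{s-1})\big)\operatorname{Res}_{\alpha_s}\eta.$$

The bracket must vanish at $z_0$. This means that $\ell_s+\ell_{s-1}$ divides $\epsilon\ell_s+\ell(\sigma\alpha_{s-1})$. Since $|\ell(\sigma\alpha_{s-1})|\le\ell_{s-1}$, we get $\sigma\alpha_{s-1}=\alpha_{s-1}^\epsilon$, with the same sign.

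*Step 3.* We show that $\sigma=\pm1$ on $X$. This is automatic in rank one. Otherwise, consider the convex hull of $\mathcal E$ in $X\otimes\mathbb R$. Given an edge of this polytope, we can choose $\ell$ whose two largest values on $\mathcal E$ are attained on that edge. By Steps 1 and 2, $\sigma$ acts by a single sign on the span of the edge. The edge graph is connected and the vertices span, so $\sigma=\pm1$.

*Step 4.* By (5), we now have

$$\pm R_\sigma=\sum_{i:\ n_i\ge2}\operatorname{Res}_{\alpha_i}\big(\theta(\alpha_i)-\theta(t)\big)\eta.$$

Suppose that some $n_i\ge2$, and let $j$ be the largest such index. By Step 1, $j<s$. Let $z_0$ be a primitive $(\ell_j+\ell_s)$-th root of unity. The only collision involving an $\alpha_i$ with $i\le j$ is $\alpha_j=\alpha_s^{-1}$. The factor $\theta(\alpha_j)-\theta(t)$ has a simple zero at $\alpha_j$. So the $j$-th term has a pole of order $n_j-1\ge1$, while the other terms are regular. This is a contradiction. ∎

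**Proof of Theorem B.** By §4.1, we may assume that 1 is not an eigenvalue. There are finitely many $\sigma$. By (6) and Lemmas 3.1 and 3.2, if $p$ is large and $\rho_p(f)$ has finite order, then $R_\sigma$ is constant for the Frobenius element $\sigma$. By Proposition 4.1, $A$ then has simple eigenvalues, and $\lambda^p\equiv\lambda^{\pm1}$ with one common sign. For large $p$ the eigenvalues stay distinct modulo $p$, so $A^{p\mp1}\equiv I$. ∎

**Proof of Theorem D.** By Liu's theorem [Li], proved independently for bordered surfaces by Hadari [Ha], $f$ has a lift $f'$ to a finite cover $\Sigma'$ with spectral radius greater than 1 on $H_1(\Sigma';\mathbb C)$.

If $\Sigma'$ has boundary, a power of $f'$ fixes the boundary pointwise. It acts trivially on the boundary classes, so it is expanding. Theorem A applies.

If $\Sigma'$ is closed, take a finite regular cover $\Sigma''\to\Sigma'$ with nonabelian deck group $G$. Some power of $f'$ has a lift $f''$ commuting with $G$, and $f''$ is expanding by transfer. By the Chevalley–Weil formula, every irreducible representation of $G$ occurs in $H_1(\Sigma'';\mathbb C)$. Take one of dimension at least 2. On its isotypic component, every eigenvalue of every power of $f''$ is repeated. Theorem B(1) applies. ∎

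## 5. The Johnson kernel to first order

At the primes excluded in Theorem B(2), the function $R_\sigma$ vanishes by (5) when the eigenvalues are simple. We therefore go to the next order in $h$. From now on $g\ge2$ and $c=0$.

Let $\pi=\pi_1(\Sigma_{g,1})$ and $H=H_1(\Sigma_{g,1})$. Let $\mathcal L_k$ be the degree $k$ part of the free Lie algebra on $H$. Let $J_k\subset\Gamma$ be the kernel of the action on the $k$-step nilpotent quotient of $\pi$. The Johnson homomorphism $\tau_k:J_k\to\mathrm{Hom}(H,\mathcal L_{k+1})$ has kernel $J_{k+1}$. We use two classical facts:

- The image of $\tau_1$ is $\Lambda^3H$, and it is generated by images of bounding pair maps [J1].
- The group $J_2$ is generated by separating twists [J2, Pu].

Let $\gamma$ bound a subsurface $\Sigma_{k,1}$ with homology $H_\gamma$. Let $C_\gamma$ be the Casimir element of $\mathfrak{sp}(H_\gamma)$. We normalise it to act on highest weight $\mu$ by $|\mu+\varrho|^2-|\varrho|^2$, where $\varrho=(k,\dots,1)$.

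**Lemma 5.1.** *There is a linear map $\Omega$, defined over $\mathbb Z[1/2]$, from $\mathrm{Hom}(H,\mathcal L_3)$ to the elements of degree at most 2 in the enveloping algebra of $\mathfrak{sp}_{2g}$, such that $\Omega(\tau_2T_\gamma)=C_\gamma$ for every separating $\gamma$.*

*Proof.* Let $\omega=\sum\omega^{jk}e_j\otimes e_k$ be the symplectic tensor of $H_\gamma$. The twist conjugates loops in the subsurface by $\gamma$. Up to a universal sign, $\tau_2T_\gamma$ is therefore $x\mapsto[\omega,x]$ on $H_\gamma$ and zero on $H_\gamma^\perp$. In $H^{\otimes4}$ this is

$$\sum\omega^{il}\omega^{jk}\,e_i\otimes e_j\otimes e_k\otimes e_l-\omega\otimes\omega.$$

Let $x\cdot y\in\mathfrak{sp}(H)$ be the map $z\mapsto\langle x,z\rangle y+\langle y,z\rangle x$. Apply $x_1\otimes x_2\otimes x_3\otimes x_4\mapsto(x_1\cdot x_2)(x_3\cdot x_4)$. The second term maps to 0. The first maps to an $\mathrm{Sp}(H_\gamma)$-invariant symmetric quadratic element. In a symplectic basis its Cartan part is $-2\sum(a_i\cdot b_i)^2$, so it equals $-2C_\gamma$. Rescaling gives $\Omega$. ∎

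Let $\varpi^2=h$ and $\mathcal O=\mathbb Z_p[\zeta,\varpi]$. Let $\mathcal S'\subset\mathcal S$ be the preimage of $F^1$. The lattice $\Lambda=\mathcal O\mathcal S+\varpi^{-1}\mathcal O\mathcal S'$ is invariant, and $\Lambda/\varpi\Lambda\cong F^0\oplus F^1$. After extending scalars, we identify this reduction with the algebraic module $M=L^0(g,0)\oplus L^1(g,0)$.

**Proposition 5.2.** *For $\phi\in J_2$, one can choose $U_\phi=1+hY$ with $Y\in\mathrm{End}(\Lambda)$, where $Y$ acts on $M$ as $2\Omega(\tau_2\phi)$.*

*Proof.* The assertion is stable under products and inverses. So let $\phi=T_\gamma$, where $\gamma$ bounds $\Sigma_{k,1}$.

Let $V_a$ be the summand on which $\gamma$ has colour $2a$. By the gluing axiom, it is a sum of copies of the representation $\rho_{p,a}$ of $\mathrm{Mod}(\Sigma_{k,1})$. The sublattice $\Lambda\cap V_a$ is saturated. By Brauer–Nesbitt, its reduction $M_a\subset M$ has all its composition factors among $F^0(k,a)$ and $F^1(k,a)$.

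Steinberg's restriction theorem [St] says that simple modules with distinct $p$-restricted highest weights remain simple and distinct for $\mathrm{Sp}(2k,\mathbb F_p)$. So different $M_a$ have no common composition factor. It follows that $M=\bigoplus M_a$, and by Nakayama's lemma $\Lambda=\bigoplus(\Lambda\cap V_a)$. By (F1), $U_\phi=1+hY$, where $Y$ acts on $M_a$ by $2a(a+1)$.

Next we compute $C_\gamma$. For $L^0(k,a)$ we have

$$\mu+\varrho=(d+k-1,\dots,d+1,\ d-a).$$

For $L^1(k,a)$, either $d+1$ is replaced by $d$, or $(d+2,d+1,d)$ is replaced by $(d+1,d,d-1)$. Since $2d+1=p$, neither change affects $|\mu+\varrho|^2$ modulo $p$. Thus $C_\gamma$ acts on both modules by $a(a+1)+\kappa$, with $\kappa\in\mathbb F_p$ independent of $a$. These values are distinct for $0\le a<d$.

All weights of $M$ have coordinates of absolute value less than $d$. Its composition factors for the algebraic group $\mathrm{Sp}(H_\gamma)$ are therefore $p$-restricted. By Steinberg's theorem they are among the $L^\varepsilon(k,a)$. Hence the $M_a$ are the generalised eigenspaces of $C_\gamma$.

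The central element $-1$ of $\mathrm{Sp}(H_\gamma)$ acts by opposite signs on $L^0(k,a)$ and $L^1(k,a)$. Simple modules of a reductive group have no self-extensions [Ja, II.2.12]. So $M_a$ is semisimple, and $C_\gamma$ acts on it by the scalar $a(a+1)+\kappa$. Multiplying $U_\phi$ by $\zeta^{2\kappa}$ completes the proof. ∎

**Proof of Theorem E.** For $\phi\in J_3$, Proposition 5.2 gives $U_\phi\equiv1\pmod{\varpi^3}$. We conclude as in [De]. No root of unity other than 1 is congruent to 1 modulo $\varpi^3$. So $U_\phi$ is trivial or has infinite order. The Torelli group of $\Sigma_g$ meets the centre trivially. Asymptotic faithfulness [An, FWW] says that a noncentral class acts nontrivially for all large $p$. ∎

## 6. Generic mapping classes

### 6.1. First-order traces

Call $x\in\mathbb T$ *regular* if $x^\alpha\ne1$ for every root $\alpha$. Let $Z$ have degree at most 2 in the enveloping algebra of $\mathfrak{sp}_{2g}$. There is a differential operator $D_Z$ on the regular set, linear in $Z$ and independent of $p$, with

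$$\mathrm{tr}(xZ\mid M)=(D_Z\chi_0)(x).$$

To construct it, expand $Z$ in a Poincaré–Birkhoff–Witt basis. Monomials of nonzero weight have trace zero. The standard Cartan generators give $\partial_i=x_i\,\partial/\partial x_i$. Finally, cyclicity of the trace gives

$$\mathrm{tr}(xE_\alpha E_{-\alpha})=(1-x^{-\alpha})^{-1}\,\mathrm{tr}(x[E_\alpha,E_{-\alpha}]).$$

Put

$$\Pi=\prod_i(u_i-2),\qquad r_i=\operatorname{Res}_{x_i}\eta=\frac{u_i-2}{(x_i-x_i^{-1})\prod_{j\ne i}(u_i-u_j)}.$$

Define the rational function

$$\Psi_Z=\sum_i\theta(x_i)\,\Pi^{1/2}D_Z\big(\Pi^{-1/2}r_i\big).$$

It has no poles on the regular set.

In characteristic $p$, formulas (3) and (4) read $2\chi_0=(-1)^g\,\Pi^d\sum_i\theta(x_i^p)\,r_i$. Derivatives kill $p$-th powers, and $d=-1/2$ in $\mathbb F_p$. So for regular $x\in\mathbb T(\overline{\mathbb F}_p)$ with $x^p=x^{\pm1}$, we have

$$2\,\mathrm{tr}(xZ\mid M)=\pm\Psi_Z(x).\tag{7}$$

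We need one example. Let $\gamma_1$ bound the first handle, and let $Z=C_{\gamma_1}$. Then $D_Z=b^{-1}\circ\partial_1^2\circ b-1$, where $b=x_1-x_1^{-1}$. Put $G_i=b\,\Pi^{-1/2}r_i$. By (5), $\sum\theta(x_i)G_i=0$. Applying $\partial_1^2$ to this identity gives

$$\Psi_Z=-\frac{\Pi^{1/2}}b\Big(2\,\partial_1\theta(x_1)\,\partial_1G_1+\partial_1^2\theta(x_1)\,G_1\Big)=\frac{-4}{\prod_{j>1}(u_1-u_j)}\sum_{j>1}\frac1{u_1-u_j}.\tag{8}$$

This function is nonconstant.

### 6.2. A Zariski-open condition

Let $\mathfrak n$ be the Malcev Lie algebra of the 3-step nilpotent quotient of $\pi$. The logarithms of a free basis generate a $\Gamma$-invariant form of $\mathfrak n$ over $\mathbb Z[1/6]$. Its associated graded is $H\oplus\mathcal L_2\oplus\mathcal L_3$.

Let $\mathcal G$ be the Zariski closure of the image of $\Gamma$ in $\mathrm{Aut}(\mathfrak n\otimes\overline{\mathbb Q})$. It is an extension of $\mathrm{Sp}_{2g}$ by a unipotent group, so it is connected. Write $F\mapsto\bar F$ for the projection to $\mathrm{Sp}_{2g}$.

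Let $\mathbb T^\circ\subset\mathbb T$ be the open set on which distinct weights of $H\oplus\mathcal L_2\oplus\mathcal L_3$ take distinct values. Its points are regular. Put

$$\mathcal Y=\{(k,F)\in\mathrm{Sp}_{2g}\times\mathcal G\ :\ x=k^{-1}\bar Fk\in\mathbb T^\circ\}.$$

This is a torsor under a connected unipotent group over $\mathrm{Sp}_{2g}\times\mathbb T^\circ$, so it is irreducible. It dominates $\mathcal G$.

For $(k,F)\in\mathcal Y$, the actions of $F$ on $H$ and on $\mathcal L_2$ are semisimple with disjoint spectra. The unipotent part of $F$ is therefore trivial modulo $\mathcal L_3$. So it equals $1+\delta(F)$, with $\delta(F)\in\mathrm{Hom}(H,\mathcal L_3)\otimes\overline{\mathbb Q}$. The semisimple part is a polynomial in $F$ whose coefficients are regular functions of $x$. Hence $\delta$ is a morphism on $\mathcal Y$.

Put $Z=\mathrm{Ad}(k^{-1})\,\Omega(\delta(F))$, and consider the open condition

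$$x^2\text{ is regular}\qquad\text{and}\qquad\Psi_Z(x)^2\ne\Psi_Z(x^2)^2.\tag{9}$$

This condition holds somewhere on $\mathcal Y$. Indeed, let $S\in\mathcal G$ be a semisimple element over $x\in\mathbb T^\circ$. The tensor $\tau_2T_{\gamma_1}$ is $\mathbb T$-invariant, so $S$ commutes with $T_{\gamma_1}=1+\tau_2T_{\gamma_1}$. At the point $(1,ST_{\gamma_1})$ we thus have $Z=C_{\gamma_1}$. By (8) and a comparison of degrees, (9) holds for general $x$.

The image in $\mathcal G$ of the set defined by (9) therefore contains a dense open subset $\mathcal U_0$.

**Proposition 6.1.** *Let $f\in\Gamma$ have image $F\in\mathcal U_0$, and suppose that the eigenvalues of $A=A_f$ generate a torsion-free group. Then $\rho_{p,0}(f)$ has infinite order for all large $p$.*

*Proof.* Choose $k$ so that (9) holds, and put $\lambda=k^{-1}Ak$ and $\delta=\delta(F)$. The eigenvalues are distinct and generate a torsion-free group, so $f$ is expanding. By Theorem B, we need only treat large primes with $\lambda^p\equiv\lambda^{\pm1}$. For large $p$, both $k$ and $\delta$ are $p$-integral, and the integer $N$ of §3 is the order of $A$ modulo $p$.

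*Step 1: we compute $U_f^N$ to first order.* The eigenvalues of $F$ are monomials in $\lambda$, and its semisimple part stays semisimple modulo large $p$. Hence $F^N\equiv1+N\delta$ on $\mathfrak n/p\mathfrak n$.

Let $\mathcal D\subset\Gamma$ be the normal subgroup generated by $p$-th powers of Dehn twists. It lies in the kernel of $\rho_{p,0}$. It also acts trivially on $\mathfrak n/p\mathfrak n$. Indeed, with the Baker–Campbell–Hausdorff product this is a quotient of $\pi$ of exponent $p$, and $T_\gamma^p$ changes a loop by inserting conjugates of $\gamma^{\pm p}$.

By Mennicke's theorem [Me], $p$-th powers of transvections generate the level $p$ congruence subgroup of $\mathrm{Sp}(2g,\mathbb Z)$. So $f^N\in\phi\mathcal D$ for some $\phi\in J_1$. This $\phi$ acts on $\mathfrak n/p\mathfrak n$ as $1+N\delta$. Since $p>3$, it follows that $\tau_1\phi\in p\Lambda^3H$.

The $p$-th powers of bounding pair maps lie in $\mathcal D$. After multiplying by such powers, we may assume that $\phi\in J_2$. Then $\tau_2\phi\equiv N\delta$.

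By Proposition 5.2, and because $p\nmid N$, we can choose $U=U_f$ so that $U^N=1+hY$, where $Y$ acts on $M$ as $2N\,\Omega(\delta)$.

*Step 2: we apply Galois conjugation.* Suppose that $U$ has finite order, and write $U=U'U''$ as in Lemma 3.1. Then $U'^N=1$, so $U''^N=U^N$. Raising this to a power inverse to $N$ modulo a large power of $p$ gives $U''=1+hY'$, where $Y'$ acts on $M$ as $2\Omega(\delta)$.

Let $m$ be prime to $N$. Consider the Galois automorphism that raises $N$-th roots of unity to the power $m$ and fixes all $p$-power roots of unity. It fixes

$$\mathrm{tr}\big(U'(U''-1)\big)\in\mathbb Q(\zeta).$$

Diagonalising $U'$ and $U''$ simultaneously shows that it sends this trace to $\mathrm{tr}\big(U'^m(U''-1)\big)$. The two traces are therefore equal. Dividing by $h$ and reducing gives

$$\mathrm{tr}\big(A^m\,\Omega(\delta)\mid M\big)=\mathrm{tr}\big(A\,\Omega(\delta)\mid M\big).$$

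Conjugate by $k$ and apply (7). We get $\Psi_Z(\lambda^m)^2\equiv\Psi_Z(\lambda)^2$ whenever $m$ is prime to $N$ and $\lambda^m$ has regular reduction. But $\Psi_Z$ is nonconstant on $T$, by (9). For large $p$ this contradicts Lemma 3.2. ∎

### 6.3. Proof of Theorem C

Splitting fields of matrices in $\mathrm{Sp}(2g,\mathbb Z)$ have bounded degree, so they contain boundedly many roots of unity. Hence there is an $e$, depending only on $g$, such that the eigenvalues of every $A_f^e$ generate a torsion-free group.

The $e$-th power map of $\mathcal G$ is étale at the identity, hence dominant. So $\mathcal U=\{F:F^e\in\mathcal U_0\}$ is dense and open. Let $\mathcal B\subset\Gamma$ be the preimage of the set of classes in $\mathrm{Mod}(\Sigma_g)$ without the AMU property. By Proposition 6.1, $\mathcal B$ maps into $\mathcal G\setminus\mathcal U$.

Choose a nonzero regular function $P$ on $\mathcal G$ that vanishes off $\mathcal U$. Multiplying by its Galois conjugates, we may assume that $P$ is defined over $\mathbb Q$.

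Let $\overline\Gamma$ be the closure of the image of $\Gamma$ in $\mathrm{GL}(\mathfrak n\otimes\mathbb Z_5)$. It is a compact 5-adic analytic group. Every nonempty open subset contains the image of a coset of a finite-index subgroup of $\Gamma$, and so is Zariski dense in the connected group $\mathcal G$. Thus $P$ vanishes on no nonempty open subset of $\overline\Gamma$. Since $P$ is analytic, its zero set is closed and has Haar measure zero.

It follows that $\mathcal B$ occupies a proportion tending to zero of the image of $\Gamma$ modulo $5^j$. The set $\mathcal B$ is a union of cosets of the kernel of $\Gamma\to\mathrm{Mod}(\Sigma_g)$. Dividing by the image of that kernel preserves the proportion. This gives the required finite quotients $Q$.

Finally, a random walk on $Q$ with generating support becomes equidistributed on the successive cosets of a normal subgroup with cyclic quotient. The abelianisation of $\mathrm{Mod}(\Sigma_g)$ has order at most 10, so that subgroup has index at most 10. The probability of lacking the AMU property therefore has upper limit at most $10\epsilon$. As $\epsilon$ is arbitrary, this probability tends to zero. ∎
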